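\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gp}{\gamma_2(F,\psi_2)}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def \proof {\noindent {\bf Proof.}\ \ }
\def \endproof
{{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\begin{document}
\title{Empirical Tail Estimates via Subgaussian Increments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_1,\dots,X_k$ be an independent sample and let $F$ be a class of
functions. We give a short proof of Mendelson's estimate on
$|\{i : |f(X_i)| \geq t\}|$, uniform in $f \in F$ and $t>0$, in terms
of $\gp$ and the $\psi_1$ norms of the functions in $F$. We show that
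the normalized amount by which the partial sums of $(|f(X_i)|)$ exceed
their natural size is itself a subgaussian process in $f$. This takes
only Markov's inequality and a union bound, and the estimate then
follows from the most basic form of generic chaining. The constants
are explicit and the functions need not be centered.
\end{abstract}

\section{Introduction}

Let $F$ be a class of functions on a probability space $(\Omega,\mu)$,
and let $X_1,\dots,X_k$ be independent with law $\mu$. If the
functions in $F$ are unbounded, empirical averages of $|f|^p$ are
usually studied by truncation. One then has to know that no
$f \in F$ is large at too many sample points, that is, one needs a
bound on
$$
\left|\left\{ i : |f(X_i)| \geq t \right\}\right|
$$
which holds for all $f \in F$ and all $t>0$ at once. For linear
functionals sampled from an isotropic convex body such a bound is due
to Bourgain \cite{Bour} (see also \cite{GiaMil}). For an arbitrary
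class it is the main theorem of Mendelson's article \cite{Men}, and
our purpose is to give a simpler proof of that theorem.

Two parameters appear in the statement. The first measures the tails
of individual functions.

\begin{Definition}
For $\alpha \geq 1$ put
$\|f\|_{\psi_\alpha}=\inf\{u>0 : \E\exp(|f/u|^\alpha) \leq 2\}$ and
$d_\alpha=\sup_{f \in F}\|f\|_{\psi_\alpha}$.
\end{Definition}

In \cite{Men} the bound on the norms $\|f\|_{\psi_\alpha}$ is written
${\rm diam}(F,\psi_\alpha)$. It has to be read as $d_\alpha$, which is
the notation of the sequel \cite{Men10}, since otherwise a class
consisting of one function would be a counterexample. If $F$ is
symmetric or contains $0$, then $d_\alpha$ is at most the metric
diameter.

The second parameter measures the size of the class.

\begin{Definition} \cite{Tal}
Subsets $(F_s)_{s \geq 0}$ of $F$ form an admissible sequence if
$|F_0|=1$ and $1 \leq |F_s| \leq 2^{2^s}$ for every $s$. Set
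$$
\gp=\inf_{(F_s)} \, \sup_{f \in F} \sum_{s \geq 0} 2^{s/2}
\|f-\pi_s f\|_{\psi_2},
$$
where the infimum is over admissible sequences and $\pi_s f$ is a
point of $F_s$ closest to $f$ in $\psi_2$.
\end{Definition}

We prove Mendelson's theorem in the following form.

\medskip
\noindent{\bf Theorem A.} {\it Let $v \geq 12$. With probability at
least $1-(ek)^{-v/4}$, for every $f \in F$ and every $t>0$,
$$
\left|\left\{ i : |f(X_i)| \geq t \right\}\right| \leq
\max\left\{ \frac{100\,\gamma_2^2(F,\psi_2)}{t^2},\
ek\exp\left(-\frac{t}{2vd_1}\right) \right\}.
$$}

As in \cite{Men}, it is derived from a bound on partial sums.

\medskip
\noindent{\bf Theorem B.} {\it Let $\alpha \geq 1$ and $v \geq 12$.
With probability at least $1-(ek)^{-v/4}$, for every $f \in F$ and
every nonempty $I \subset \{1,\dots,k\}$,
$$
\sum_{i \in I}|f(X_i)| \leq 5\sqrt{|I|}\,\gp +
d_\alpha |I| \left(v\log\frac{ek}{|I|}\right)^{1/\alpha}.
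$$}

These statements contain Theorems A and B of \cite{Men}, together with
their detailed versions, Theorems 3.1 and 3.2 and Corollary 3.4 there.
The $\psi_1$ results of \cite{Men} have two parameters $v_1,v_2$, with
$v_1$ in the $\gamma_2$ term, and hold with probability at least
$1-\exp(-c\min\{v_1^2,v_2\})$. They follow by taking $\alpha=1$ and
$v=v_2$, so $v_1$ is in fact not needed. The $\psi_2$ result follows
by taking $\alpha=2$ and replacing $v$ by $v^2$. We also do not use
the assumption, made in \cite{Men}, that the functions have mean zero.

Let us compare the proofs. In \cite{Men} there is one process for each
cardinality $m$, namely $f \mapsto \max_{|I|=m}|\sum_{i \in I}f(X_i)|$.
The bound on its increments carries a factor $\binom{k}{m}$, so the
chain has to be cut at the level where $2^s \sim \log\binom{k}{m}$.
Beyond the cut one uses concentration for sums of subgaussian
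variables, and at the cut one uses Bernstein's inequality and a
further union bound. The $k$ resulting estimates are then combined,
and the sums are split according to sign. Later work
\cite{Men10,Men11,MenPao,Men16} gives stronger results, for Euclidean
norms of the large coordinates or under weaker moment assumptions. It
too matches the level of the chain to the number of coordinates.

Here there is one process and no cut. We let $Z_f$ be the smallest
nonnegative number that can replace $5\gp$ in Theorem B for the given
function $f$ and the given sample. If $Z_f>Z_g$, the difference is
controlled by the values of $f-g$ on a set $I$ on which $f$ is
abnormally large. For a fixed $I$ this is so unlikely that it pays for
the union bound over all sets $I$. Hence $(Z_f)$ has subgaussian
increments with an absolute constant, and no binomial factor is left.
The chaining that remains is the textbook argument, which does not
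involve $k$, $I$ or $d_\alpha$. The only deviation inequality we use
is Markov's.

The general plan, to show that a nonlinear functional of the sample
has subgaussian increments and then to apply the standard chaining
bound, is borrowed from Schechtman \cite{Sch} and from Liaw,
Mehrabian, Plan and Vershynin \cite{LMPV}, who used it for the
deviation of norms of random matrices acting on a set. The union bound
over sets of coordinates appears in \cite{Bour,Men}, and chaining
estimates in which the confidence parameter does not multiply
$\gamma_2$ are familiar from \cite{Dir}. What appears to be new is the
process $Z_f$ and the estimate on its increments, Theorem
\ref{thm:inc}.

Sections \ref{sec:pre} and \ref{sec:main} contain a complete proof of
Theorems A and B. Section \ref{sec:app} is not needed for that proof.
It shows that the same argument gives the Euclidean estimate of
\cite{Men10} and a decomposition of $F$ like the one in \cite{Men}.

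\section{Preliminary Results} \label{sec:pre}

We write $\| \ \|$ for the Euclidean norm on $\R^k$ and
$a_+=\max\{a,0\}$. For $x \in \R^k$ and $I \subset \{1,\dots,k\}$, the
vector $x_I$ agrees with $x$ on $I$ and is $0$ elsewhere. Put
$Pf=(f(X_i))_{i=1}^k$.

To make suprema measurable we adopt the usual convention that $F$ has
a countable subset $F'$ such that each $f \in F$ is a pointwise limit
of functions in $F'$. We assume that $\gp<\infty$ and
$0<d_\alpha<\infty$, since otherwise there is nothing to prove.

If $\|h\|_{\psi_\alpha} \leq d$ and $d>0$, then by independence
$\E\exp(\sum_{i \in I}|h(X_i)/d|^\alpha) \leq 2^{|I|}$. Markov's
inequality therefore gives, for $u \geq 0$,
\begin{equation} \label{eq:markov}
\Pr\Big(\sum_{i \in I}|h(X_i)|^\alpha > u\, d^\alpha\Big)
\leq 2^{|I|}e^{-u}.
\end{equation}
This also holds, trivially, when $d=0$.

The next lemma is the basic generic chaining bound \cite[Chapter
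1]{Tal}. We recall its proof so that the article is self-contained.

\begin{Lemma} \label{lem:chain}
Let $\Phi:\R^k \to \R$ be continuous and set $Z_f=\Phi(Pf)$. Suppose
that for all $f,g \in F$ and $t \geq 0$,
$$
\Pr\left(Z_f-Z_g>t\|f-g\|_{\psi_2}\right) \leq \eta e^{-t^2/2}.
$$
Then there is $f_0 \in F$ such that, with probability at least
$1-\eta$, $\sup_{f \in F}Z_f \leq Z_{f_0}+5\gp$.
\end{Lemma}

\proof Since $2+2\sqrt2<5$, there is an admissible sequence for which
$(2+2\sqrt2)\sum_{s \geq 0}2^{s/2}\|f-\pi_sf\|_{\psi_2} \leq 5\gp$ for
all $f \in F$. (If $\gp=0$, any sequence will do.) Let $F_0=\{f_0\}$.
There are at most $2^{2^{s+1}}$ pairs in $F_s \times F_{s-1}$. Hence,
outside an event of probability at most
$\eta\sum_{s \geq 1}(2/e)^{2^{s+1}} \leq \eta$, for all $s \geq 1$ and
$f \in F$,
$$
Z_{\pi_sf}-Z_{\pi_{s-1}f} \leq 2 \cdot 2^{s/2}
\left(\|f-\pi_sf\|_{\psi_2}+\|f-\pi_{s-1}f\|_{\psi_2}\right).
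$$
Summing, $Z_{\pi_sf} \leq Z_{f_0}+5\gp$ for every $s$. Finally,
$\sum_s\E|f-\pi_sf| \leq \sum_s\|f-\pi_sf\|_{\psi_2}<\infty$, so almost
surely $Z_{\pi_sf} \to Z_f$ for all $f \in F'$, and
$\sup_F Z_f=\sup_{F'}Z_f$ by continuity.
\endproof

\section{Controlling the large coordinates} \label{sec:main}

Fix $\alpha \geq 1$ and $v \geq 12$, and set
$$
\eta=\frac12(ek)^{-v/4}, \qquad
\tau_m=d_\alpha\left(v\log\frac{ek}{m}\right)^{1/\alpha}
\quad (1 \leq m \leq k).
$$
Call a nonempty set $I \subset \{1,\dots,k\}$ {\it heavy} for
$x \in \R^k$ if $\sum_{i \in I}|x_i|>|I|\tau_{|I|}$. Define
$$
\Phi(x)=\max_{I \neq \emptyset}\frac{1}{\sqrt{|I|}}
\Big(\sum_{i \in I}|x_i|-|I|\tau_{|I|}\Big)_+, \qquad Z_f=\Phi(Pf).
$$
Theorem B says precisely that $\sup_{f \in F}Z_f \leq 5\gp$ with
probability at least $1-2\eta$. The following estimate is the heart of
the matter.

\begin{Theorem} \label{thm:inc}
For all $f,g \in F$ and $t \geq 0$,
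$$
\Pr(Z_f>0) \leq \eta \qquad \mbox{and} \qquad
\Pr\left(Z_f-Z_g>t\|f-g\|_{\psi_2}\right) \leq \eta e^{-t^2/2}.
$$
\end{Theorem}

\proof If $\Phi(x)>0$, a set $I$ which attains the maximum is heavy
for $x$. Using the same set to bound $\Phi(y)$ from below, we get
$\Phi(x)-\Phi(y) \leq |I|^{-1/2}\sum_{i \in I}|x_i-y_i|$. By the
Cauchy--Schwarz inequality,
\begin{equation} \label{eq:local}
\begin{array}{l}
\mbox{if $\Phi(x)>0$, there is a set $I$, heavy for $x$, such that}
\\[2pt]
\Phi(x)-\Phi(y) \leq \|x_I-y_I\| \ \mbox{ for every } y \in \R^k.
\end{array}
\end{equation}

For a set $I$ of cardinality $m \geq 1$ consider the events
$$
H_I=\{I \mbox{ is heavy for } Pf\}, \qquad
D_I=\Big\{\sum_{i \in I}(f-g)^2(X_i)>t^2\|f-g\|_{\psi_2}^2\Big\}.
$$
By \eqref{eq:local}, and because $Z_g \geq 0$, the two events in the
theorem are contained in $\bigcup_I H_I$ and in
$\bigcup_I(H_I \cap D_I)$, respectively. On $H_I$, Jensen's inequality
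gives $\sum_{i \in I}|f(X_i)|^\alpha>m\tau_m^\alpha$. Thus, by
\eqref{eq:markov},
$$
\Pr(H_I) \leq 2^m\left(\frac{m}{ek}\right)^{vm}, \qquad
\Pr(D_I) \leq 2^me^{-t^2},
$$
and therefore
$$
\Pr(H_I \cap D_I) \leq \sqrt{\Pr(H_I)\Pr(D_I)} \leq
2^m\left(\frac{m}{ek}\right)^{vm/2}e^{-t^2/2}.
$$
Both claims now follow by summing over $I$, since
$$
\sum_{m=1}^k\binom{k}{m}2^m\left(\frac{m}{ek}\right)^{vm/2}
\leq \sum_{m=1}^k 2^m\left(\frac{m}{ek}\right)^{2m+vm/4}
\leq (ek)^{-v/4}\sum_{m \geq 1}\left(\frac{2}{e^2}\right)^m \leq \eta.
$$
The first step uses $\binom{k}{m} \leq (ek/m)^m$ and
$v/2-1 \geq 2+v/4$. The second uses $m/(ek) \leq 1/e$ and
$(m/(ek))^m \leq 1/(ek)$, the latter because $m\log(ek/m)$ increases
on $[1,k]$.
\endproof

\noindent{\bf Proof of Theorem B.} By Theorem \ref{thm:inc} and Lemma
\ref{lem:chain}, $\sup_{f \in F}Z_f \leq Z_{f_0}+5\gp$ with
probability at least $1-\eta$, and $Z_{f_0}=0$ with probability at
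least $1-\eta$.
\endproof

\noindent{\bf Proof of Theorem A.} On the event of Theorem B for
$\alpha=1$, let $I=\{i : |f(X_i)| \geq t\}$ and suppose that
$m=|I| \geq 1$. Dividing the bound in Theorem B by $m$ gives
$$
t \leq \frac{5\gp}{\sqrt m}+vd_1\log\frac{ek}{m}.
$$
One of the two terms is at least $t/2$. If it is the first, then
$m \leq 100\gamma_2^2(F,\psi_2)/t^2$. If it is the second, then
$m \leq ek\exp(-t/(2vd_1))$.
\endproof

\begin{Remark} \label{rem:general}
The proofs of Theorem \ref{thm:inc} and Theorem B use only that $\Phi$
is continuous, nonnegative and satisfies \eqref{eq:local}. So for any
such function, $\sup_{f \in F}\Phi(Pf) \leq 5\gp$ with probability at
least $1-(ek)^{-v/4}$.
\end{Remark}

\section{Applications} \label{sec:app}

The first application is a Euclidean version of Theorem B. Let $x^*$
denote the nonincreasing rearrangement of $(|x_i|)_{i=1}^k$.

\begin{Theorem} \label{thm:l2}
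Let $\alpha \geq 1$ and $v \geq 12$. With probability at least
$1-(ek)^{-v/4}$, for every $f \in F$,
$$
\Big(\sum_{m=1}^k\big((Pf)^*_m-\tau_m\big)_+^2\Big)^{1/2} \leq 5\gp.
$$
\end{Theorem}

\proof Let $\Psi(x)=(\sum_m(x_m^*-\tau_m)_+^2)^{1/2}$. This function is
nondecreasing in each $|x_i|$. It is also $1$-Lipschitz, because the
rearrangement inequality $\sum x_iy_i \leq \sum x_i^*y_i^*$ gives
$\|x^*-y^*\| \leq \|x-y\|$. If $\Psi(x)>0$, let $m$ be the last index
with $x_m^*>\tau_m$, and let $I$ index the $m$ largest of the $|x_i|$.
Then $I$ is heavy for $x$, and for every $y$,
$$
\Psi(x)=\Psi(x_I) \leq \Psi(y_I)+\|x_I-y_I\| \leq \Psi(y)+\|x_I-y_I\|.
$$
Thus $\Psi$ satisfies \eqref{eq:local}, and Remark \ref{rem:general}
applies.
\endproof

For $j \leq m$ we have $\tau_j \leq \tau_m(1+\log(m/j))$, and so
$\sum_{j \leq m}\tau_j^2 \leq m\tau_m^2\int_0^1(1-\log s)^2ds
=5m\tau_m^2$. Hence, on the event of Theorem \ref{thm:l2}, for every
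$f \in F$ and every $m \leq k$,
$$
\max_{|I|=m}\Big(\sum_{i \in I}f^2(X_i)\Big)^{1/2} \leq
5\gp+d_\alpha\sqrt{5m}\left(v\log\frac{ek}{m}\right)^{1/\alpha}.
$$
This is Theorem B of \cite{Men10}. It was proved there by chaining
while simultaneously reducing the dimension along nets of sparse
vectors.

The second application splits $F$ into a bounded part and a part whose
coordinate projections are small. It is a scale invariant variant of
\cite[Theorem 3.5 and Remark 3.7]{Men}. Compared with that statement,
the condition on $\theta$ is slightly different and the leading
constant depends on $p$, while the logarithmic term at $p=2$ is
absent.

\begin{Theorem}
Let $p \geq 1$ and $v \geq 12$, let $A \geq \gp$ and $B \geq d_1$ be
positive, and let
$$
\theta \geq 2vB\log\left(2+\frac{vB^2k}{A^2}\right).
$$
Set $\phi(s)={\rm sgn}(s)\min\{|s|,\theta\}$ and $\psi(s)=s-\phi(s)$.
Then:
\begin{description}
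\item{1.} $\phi$ and $\psi$ are $1$-Lipschitz and
$F \subset \phi(F)+\psi(F)$.
\item{2.} For every $f \in F$, $\|\phi(f)\|_\infty \leq \theta$ and
$\E|\psi(f)|^p \leq 2\Gamma(p+1)B^pe^{-\theta/B}$.
\item{3.} With probability at least $1-(ek)^{-v/4}$, for every
$f \in F$,
$$
\sum_{i=1}^k|\psi(f(X_i))|^p \leq
\sum_{\{i : |f(X_i)| \geq \theta\}}|f(X_i)|^p \leq
c(p)\left(vA^2\theta^{p-2}+\kappa_p\right),
$$
where $c(p)$ depends only on $p$, $\kappa_p=0$ for $p \leq 2$ and
$\kappa_p=A^p$ for $p>2$.
\end{description}
\end{Theorem}

\proof The first claim is clear, and the second follows by integrating
$\mu(|f|>\theta+s) \leq 2e^{-(\theta+s)/B}$ against $ps^{p-1}ds$.

For the third, take $\alpha=1$, $q=\max\{p,2\}$, $b=vB$ and
$r=ek\,e^{-\theta/(2b)}$. The choice of $\theta$ gives $b \leq \theta$
and $r \leq evA^2/b^2$. Since $\tau_m-\theta/2 \leq b\log(r/m)$,
$$
\sum_{m=1}^k(\tau_m-\theta/2)_+^q \leq b^q\int_0^r\log^q(r/s)\,ds
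=\Gamma(q+1)b^qr \leq e\Gamma(q+1)vA^2\theta^{q-2}.
$$
Let $x=Pf$. If $x_m^* \geq \theta$ then
$x_m^* \leq 2(x_m^*-\theta/2) \leq
2(x_m^*-\tau_m)_++2(\tau_m-\theta/2)_+$. As the $\ell_q$ norm is at
most the $\ell_2$ norm, on the event of Theorem \ref{thm:l2} we have
$$
\Big(\sum_{\{i : |x_i| \geq \theta\}}|x_i|^q\Big)^{1/q} \leq
10A+2\left(e\Gamma(q+1)vA^2\theta^{q-2}\right)^{1/q}.
$$
This proves the claim for $p>2$. For $p \leq 2$, use in addition that
$A^2 \leq vA^2$ and that $|s|^p \leq \theta^{p-2}s^2$ when
$|s| \geq \theta$.
\endproof

\end{document}
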